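\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{main}{Theorem}
\newtheorem{proposition}{Proposition}[section]

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\tphi}{\widetilde{\phi}}

\title{Flats for Hofer's metric from two balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Py's theorem that the Hamiltonian group of a symplectic
manifold with an incompressible, nonpositively curved closed Lagrangian contains
Hofer quasi-flats of every dimension. The proof yields an infinite-dimensional
quasi-flat with universal constants, on closed and open manifolds alike.
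(MSC 2020: 53D22, 53D05, 20F65)
\end{abstract}

\section{Introduction}

This note simplifies the proof of a theorem of Py \cite{py} on the large-scale
geometry of \emph{Hofer's metric}. We begin by fixing notation.

Let $(M,\omega)$ be a connected symplectic manifold of dimension $2n\ge2$, with
no condition at infinity. A smooth compactly supported Hamiltonian
$(G_t)_{0\le t\le1}$ generates an isotopy of $M$, whose \emph{length} is
\[
\int_0^1\osc(G_t)\,dt,\qquad\text{where }\osc(G_t)=\max G_t-\min G_t .
\]
The time-one maps of these isotopies form the group $\G$ of \emph{Hamiltonian
diffeomorphisms}. The \emph{energy} $\|f\|$ of $f\in\G$ is the infimum of the
lengths of the isotopies ending at $f$. The formula $\rho(f,f')=\|f{f'}^{-1}\|$
defines a bi-invariant metric on $\G$, by Hofer \cite{hofer} for $\R^{2n}$ and
by Lalonde and McDuff \cite{lmc} in general.

Under the hypotheses stated below, Py constructed for each $N$ a bi-Lipschitz
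homomorphism $\Z^N\to(\G,\rho)$, with constants exponential in $N$. Usher then
obtained infinite-dimensional quasi-flats, under weaker hypotheses, when $M$ is
closed \cite{usher1} or a cotangent bundle \cite{usher2}. Feng and Zhang
\cite{fz} did so for Liouville domains with nonzero symplectic cohomology. These
later proofs use Floer theory and do not cover arbitrary open manifolds. Ours,
like Py's, uses only one deep result, the energy--capacity inequality.

Write $\R^\infty$ for the space of finitely supported real sequences
$a=(a_k)_{k\ge1}$, and put $|a|_\infty=\max_k|a_k|$.

\begin{main}\label{main}
Let $L\subset M$ be a closed embedded Lagrangian submanifold such that

\noindent$\bullet$ the homomorphism $\pi_1(L)\to\pi_1(M)$ is injective,

\noindent$\bullet$ $L$ carries a Riemannian metric of nonpositive sectional
curvature.

\noindent Then there is a homomorphism $\phi:\R^\infty\to\G$ such that, for all
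$a,b\in\R^\infty$,
\[
\tfrac1{14}\,|a-b|_\infty\le\rho(\phi(a),\phi(b))\le12\,|a-b|_\infty .
\]
\end{main}

Since all norms on $\R^N$ are equivalent, restricting $\phi$ to $\Z^N$ gives the
full statement of \cite[Th\'eor\`eme 1]{py}. The hypotheses hold for cotangent
bundles of closed nonpositively curved manifolds and for products of closed
surfaces of positive genus. They pass from $M$ to every connected open subset
that contains $L$.

\medskip
\noindent\textbf{Remarks.}

\noindent$\bullet$ The strategy is not new. Displacing large subsets of the
universal cover by the geodesic flow is an idea of Lalonde and Polterovich
\cite{lp}. From Py we take the use of concentric shells around $L$, and of a
region where the flow is stationary to control the choice of lift. The use of
the exponential map and a linear rescaling to find large balls comes from
\cite[Proposition 3.1]{py}, where the proof is credited to Sikorav. One bump
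function per coordinate, with the supremum norm, is the scheme used by Usher
\cite{usher1,usher2}.

\noindent$\bullet$ Three steps of \cite{py} are replaced. First, Py treats three
kinds of lifts separately, and excludes one kind by a set of infinite capacity.
Here the single inequality \eqref{apart} handles all lifts: the map pulls two
balls apart, and no deck transformation can bring them back together. Second, Py
estimates the capacities of two kinds of sets, and reduces one to the other by a
fibrewise translation built from a cut-off distance function. Here both balls
are given by one formula, \eqref{ball}, for an off-centre ellipsoid. Third, the
$2^N$ shells indexed by sign patterns give way to dilates of one bump function.

\noindent$\bullet$ The argument is invariant under dilation of the fibres, which
is why the constants are universal. For the $\ell^1$ norm on $\Z^N$, the
exponential constant of \cite{py} becomes $14N$. For closed $M$ and for
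cotangent bundles, Usher's constants are better than ours. We have not found the
infinite-dimensional statement for general open $M$ in the literature.

\medskip
Section 2 transfers the energy--capacity inequality to the universal cover, and
Section 3 contains the proof of Theorem \ref{main}.

\section{The inequality between energy and capacity}

A \emph{ball of capacity $c$} in a symplectic $2n$-manifold is the image of a
symplectic embedding of the closed Euclidean ball of radius $\sqrt{c/\pi}$ in
$\R^{2n}$. A map $F$ \emph{displaces} a set $B$ if $F(B)\cap B=\emptyset$. We
use the theorem of Lalonde and McDuff \cite[Theorem 1.1(ii)]{lmc} in the same
form as \cite{py} does:\footnote{In \cite{lmc} the bound is stated for
$\sup_{x,t}G-\inf_{x,t}G$. To pass to the length, subtract from $G_t$ a smooth
approximation of $\min G_t$, cut off away from the trajectory of the ball, and
reparametrize time so that the oscillation never exceeds the length by more than
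$\varepsilon$.}
\begin{quote}
\emph{In any symplectic manifold, a compactly supported Hamiltonian isotopy
whose time-one map displaces a ball of capacity $c$ has length at least $c/2$.}
\end{quote}
Let $\pr:\tM\to M$ be the universal cover. The next consequence is due to
Lalonde and Polterovich \cite{lp}; we include the proof.

\begin{proposition}\label{lift}
Let $f\in\G$ and $c>0$. If every lift of $f$ to $\tM$ displaces some ball of
capacity at least $c$, then $\|f\|\ge c/2$.
\end{proposition}

\begin{proof}
Let $(G_t)$ generate $f$, and let $(F_t)$ be the isotopy of $\tM$ generated by
$G_t\circ\pr$. Then $F_1$ lifts $f$, so it displaces a ball $B$ of capacity at
least $c$. Choose a point $m\in M$ and a smooth compactly supported function
$\chi:\tM\to[0,1]$ equal to $1$ near $\bigcup_tF_t(B)$. The compactly supported
Hamiltonian $\chi\cdot(G_t\circ\pr-G_t(m))$ moves $B$ as $(F_t)$ does. Its
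oscillation is at most $\osc(G_t)$, because the range of $G_t-G_t(m)$ is an
interval containing $0$. Hence $\int_0^1\osc(G_t)\,dt\ge c/2$.
\end{proof}

\section{Proof of the theorem}

We may assume $L$ connected. Let $g$ be a nonpositively curved metric on $L$.
After multiplying $g$ by a small constant, Weinstein's theorem \cite{weinstein}
identifies a neighbourhood $U$ of $L$ symplectically with
$\{(q,p)\in T^*L:|p|_g<6\}$. Fix a smooth function $h:\R\to[0,6]$, supported in
$(\frac6{10},6)$, with $h(s)=s$ on $[1,5]$. Put $r_j=10^{-j}$ for $j\ge0$. For
$a\in\R^\infty$ define
\[
H_a(q,p)=\sum_{k\ge1}a_k\,h\bigl(|p|_g/r_k\bigr)
\]
on $U$, extend by zero, and let $\phi(a)$ be the time-one map of $H_a$. The
$k$-th term is smooth, with compact support in $\{6r_{k+1}<|p|_g<6r_k\}$. These
sets are disjoint, so $\phi$ is a homomorphism and
$\|\phi(a)\|\le\osc(H_a)\le12|a|_\infty$. As
$\rho(\phi(a),\phi(b))=\|\phi(a-b)\|$, it remains to show that
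$\|\phi(a)\|\ge|a|_\infty/14$. Fix $a\ne0$ and an index $k$ with
$|a_k|=|a|_\infty$.

Let $Y=\pr^{-1}(L)$, with the lifted metric. Since $\pi_1(L)$ injects into
$\pi_1(M)$, each component of $Y$ is simply connected. It is also complete and
nonpositively curved, so its geodesics are minimizing. The set
$\tU=\pr^{-1}(U)$ is the disc bundle $\{|p|_g<6\}\subset T^*Y$. For
$z,w\in\tU$, let $d(z,w)$ be the distance in $Y$ between their base points,
taken to be $+\infty$ between different components. Deck transformations
preserve $\tU$ and $d$.

Let $\tphi$ be the time-one map of $H_a\circ\pr$. It lifts $\phi(a)$ and
preserves $\tU$. Consider the shells $S_j=\{r_j\le|p|_g\le5r_j\}\subset\tU$. The
Hamiltonian vanishes near $S_0$, so $\tphi$ fixes $S_0$ pointwise. On $S_k$ it
equals $a_k|p|_g/r_k$, whose flow preserves $S_k$ and moves base points along
geodesics at speed $|a_k|/r_k$. Setting $R=|a_k|/(21r_k)$, we get
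\[
d(w,\tphi(w))=21R\qquad\text{for all }w\in S_k .
\]

Fix a point $o\in Y$. Proposition \ref{balls} below provides balls
$B_0\subset S_0$ and $B_k\subset S_k$, of capacities $\pi Rr_0$ and $\pi Rr_k$,
whose base points all lie within $5R$ of $o$. Thus $d\le10R$ on $B_0\cup B_k$.

Every lift of $\phi(a)$ has the form $F=T\circ\tphi$, with $T$ a deck
transformation. For $z\in B_0$ and $w\in B_k$ we therefore have
\begin{equation}\label{apart}
d(F(z),F(w))=d(z,\tphi(w))\ge d(w,\tphi(w))-d(z,w)\ge11R .
\end{equation}
So we cannot have both $F(z)\in B_0$ and $F(w)\in B_k$. In other words, $F$
displaces $B_0$ or $B_k$. Both have capacity at least $\pi Rr_k$, and
Proposition \ref{lift} gives
\[
\|\phi(a)\|\ge\frac{\pi Rr_k}{2}=\frac{\pi}{42}\,|a|_\infty
\ge\frac1{14}\,|a|_\infty .
\]
This proves the theorem, once the balls are constructed.

\begin{proposition}\label{balls}
Let $(X,g)$ be a complete simply connected $n$-manifold of nonpositive sectional
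curvature, and let $o\in X$. For all $R,r>0$, the set
\[
\{(q,p)\in T^*X:\ \operatorname{dist}(o,q)\le5R,\quad r\le|p|_g\le5r\}
\]
contains a ball of capacity $\pi Rr$.
\end{proposition}

\begin{proof}
By the Cartan--Hadamard and Rauch theorems \cite[Chapter 1]{ce}, the map
$\exp_o:T_oX=\R^n\to X$ is a diffeomorphism whose differential does not shorten
any vector. Take it as a chart, so that $T^*X$ becomes the standard symplectic
$\R^n\times\R^n$. Write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the
Euclidean norm and scalar product. Then $\operatorname{dist}(o,q)=|q|$, and a
covector $p$ at a point $q\ne0$ satisfies
\begin{equation}\label{norm}
\langle p,\,q/|q|\rangle\le|p|_g\le|p| .
\end{equation}
The left inequality holds because the radial vector $q/|q|$ has $g$-length one.
The right one holds because $g$ dominates the Euclidean metric.

Choose a unit vector $e\in\R^n$ and set
\begin{equation}\label{ball}
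B=\{(Rx,\,ry):\ |x-4e|^2+|y-4e|^2\le1\}.
\end{equation}
Up to translation, $B$ is the image of the Euclidean ball of radius $\sqrt{Rr}$
under the symplectic map $(u,v)\mapsto(\sqrt{R/r}\,u,\sqrt{r/R}\,v)$. It is thus
a ball of capacity $\pi Rr$. For $x,y$ as in \eqref{ball} we have
$3\le|x|\le5$, $|y|\le5$ and $|x-y|\le2$, and so
$\langle y,x/|x|\rangle\ge|x|-|x-y|\ge1$. Hence $(q,p)=(Rx,ry)$ satisfies
$|q|\le5R$ and, by \eqref{norm}, $r\le|p|_g\le5r$.
\end{proof}

\end{document}
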